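\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\fp{\mathfrak{p}}

\newcommand{\Bad}{\mathrm{Bad}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\title[Bounded Lagrange constants along geometric progressions]{Bounded Lagrange constants along geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

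\begin{document}

\begin{abstract}
We disprove the version of the $p$-adic Littlewood conjecture for Lagrange constants of real numbers. Writing $k(x)$ for the Lagrange constant, we construct, for the prime $p=449$, uncountably many irrational numbers $x$ such that
\begin{equation*}
    \sup_{n\in\Z}k(p^nx)<\infty.
\end{equation*}
Thus a single constant eventually bounds the partial quotients of every $p^nx$. The same holds in base $15$, in every odd base $b\geq3$ such that $b^4-1=u^2-2v^2$ is soluble in integers, and for the iterates of every integer linear fractional transformation of determinant $\pm b$ and trace prime to $b$. In particular, the divergence of $k(nx)$, asked about by Badziahin, Bugeaud, Einsiedler and Kleinbock, can fail along a whole geometric progression.
\end{abstract}

\maketitle

\section{Introduction}

For an irrational number $x=[a_0;a_1,a_2,\dots]$, put
\begin{equation*}
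    K_\infty(x):=\limsup_{n\to\infty}a_n,\qquad k(x):=\limsup_{q\to\infty}\frac{1}{q\lVert qx\rVert},
\end{equation*}
where $\lVert\cdot\rVert$ is the distance to $\Z$. The number $k(x)$ is the \emph{Lagrange constant} of $x$, and $K_\infty(x)\leq k(x)\leq K_\infty(x)+2$. Both quantities are finite exactly on the set $\Bad$ of badly approximable numbers. A matrix $M\in M_2(\Z)$ with $\det M\neq0$ acts on irrational numbers by a linear fractional transformation $x\mapsto Mx$. Its effect on the Lagrange constant is limited by the following result of \cite{LS}.

\begin{theorem}[Lagarias--Shallit]\label{thm:LS}
For every such $M$ and every $x\in\Bad$,
\begin{equation*}
    |\det M|^{-1}\leq\frac{k(Mx)}{k(x)}\leq|\det M|.
\end{equation*}
\end{theorem}

Erazo and Moreira \cite{EM} proved that all ratios in this interval occur when the entries of $M$ are coprime. The situation is more rigid when infinitely many transformations are applied to the same number. Answering a question of Boshernitzan, Einsiedler, Fishman and Shapira \cite[Theorem 1.11]{EFS} showed that some growth is then unavoidable.

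\begin{theorem}[Einsiedler--Fishman--Shapira]\label{thm:EFS}
Every irrational $x$ satisfies $\sup_{n\geq1}k(nx)=\infty$.
\end{theorem}

Badziahin, Bugeaud, Einsiedler and Kleinbock \cite[Section 3]{BBEK} asked whether $k(nx)$ always tends to infinity. They proved that $k(nx)\gg n$ when a tail of the continued fraction of $x$ is recurrent, and in particular when $x$ is quadratic.

The powers of a prime $p$ are multipliers of special interest. The $p$-adic Littlewood conjecture of de Mathan and Teuli\'e \cite{dMT} asserts that $\inf_{q\geq1}q|q|_p\lVert qx\rVert=0$ for all $x$. Equivalently, for irrational $x$, no constant bounds all the partial quotients of the fractional parts of $x,px,p^2x,\dots$. Its version for Lagrange constants asserts that the set
\begin{equation*}
    \cE_p:=\Big\{x\in\R\setminus\Q:\sup_{n\geq0}k(p^nx)<\infty\Big\}
\end{equation*}
is empty. This would imply both Theorem \ref{thm:EFS} and the $p$-adic Littlewood conjecture. Vitorino and Vukusic \cite{VV} stated it, with reservations, as a conjecture for $p=2$, and proved that $\sup_nK_\infty(2^nx)\geq5$ for all irrational $x$. Recently Aka and Gonen Cohen \cite{AG} proved that $\cE_p$ has Hausdorff dimension zero for every $p$, extending a theorem of Einsiedler and Kleinbock \cite{EK}.

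We show that these sets are not always empty.

\begin{theorem}\label{thm:main}
Let $b\geq3$ be an odd integer such that
\begin{equation}\label{eq:norm}
    b^4-1=u^2-2v^2\qquad\text{for some }u,v\in\Z.
\end{equation}
There is a constant $C_b$ with the following property. For every $M\in M_2(\Z)$ with $|\det M|=b$ and $\gcd(\tr M,b)=1$, there are uncountably many irrational $x$ such that
\begin{equation*}
    k(M^nx)\leq C_b\qquad\text{for all }n\in\Z.
\end{equation*}
\end{theorem}

Condition \eqref{eq:norm} holds for $b=15$, since $15^4-1=232^2-2\cdot40^2$. It also holds for the prime $b=449$, because $449^4-1$ is the product of the three norms
\begin{equation*}
    448=24^2-2\cdot8^2,\qquad 450=30^2-2\cdot15^2,\qquad 201602=562^2-2\cdot239^2.
\end{equation*}
Taking $Mx=bx$ gives the following.

\begin{corollary}\label{cor:main}
For $b=15$ and for $b=449$, there are uncountably many irrational $x$ such that $\sup_{n\in\Z}K_\infty(b^nx)<\infty$. In particular, $\cE_{449}$ is uncountable.
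\end{corollary}

The index from which the partial quotients of $b^nx$ obey the bound depends on $n$. For this reason Corollary \ref{cor:main} does not decide the $p$-adic Littlewood conjecture itself. It does show that any proof of that conjecture for all primes has to use the initial partial quotients of the numbers $p^nx$. The case of $\cE_2$ also remains open.

The proof has two parts. We first find an explicit transcendental number whose images along a certain infinite chain of linear fractional transformations have bounded Lagrange constants. It is a linear fractional image of a value of
\begin{equation}\label{eq:h}
    h(t)=\prod_{j\geq0}\big(1-\sqrt2\,t^{2^j}+t^{2^{j+1}}\big).
\end{equation}
We then move this chain onto the powers of $M$ by means of a general transference principle.

\begin{theorem}\label{thm:transfer}
Let $\alpha\in\Bad$ be a number which is not quadratic, let $b\geq2$ be an integer, and let $U_1,U_2,\dots\in\SL_2(\Z)$ satisfy $U_{n+1}\equiv U_n\pmod{b^n}$. There are uncountably many $x\in\Bad$ such that
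\begin{equation*}
    k(Bx)=k(BU_n\alpha)
\end{equation*}
for all $n\geq1$ and all $B\in M_2(\Z)$ whose determinant divides $b^n$.
\end{theorem}

The device of inserting words in a continued fraction to prescribe the convergents modulo an integer is taken from \cite{EM}. Here the inserted words must themselves come from the expansion of $\alpha$.

The first part was suggested by work over function fields. Adiceam, Nesharim and Lunnon \cite{ANL} disproved the $t$-adic Littlewood conjecture in characteristic $3$ using a substitution tiling of the plane. Lai and Sprang \cite{LaiSprang} treated all odd characteristics with a series satisfying a functional equation under $t\mapsto t^2$. Earlier, Bacher \cite{Bacher} had evaluated the Hankel determinants of $\prod_j(1+it^{2^j})$, a product similar to \eqref{eq:h}. To reach real numbers we need a tiling in characteristic zero which has only finitely many tiles, so that it survives the substitution of an integer for $t$.

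\section{Proof of Theorem \ref{thm:transfer}}

We begin by describing $k(Bx)$ in terms of the continued fraction of $x$. For a word $W=(c_1,\dots,c_l)$, write
\begin{equation*}
    M_W=\begin{pmatrix}c_1&1\\1&0\end{pmatrix}\dotsb\begin{pmatrix}c_l&1\\1&0\end{pmatrix}.
\end{equation*}
If $x=[a_0;a_1,\dots]$ has convergents $p_m/q_m$, put
\begin{equation*}
    P_m(x)=M_{(a_0,\dots,a_{m-1})}=\begin{pmatrix}p_{m-1}&p_{m-2}\\q_{m-1}&q_{m-2}\end{pmatrix},
\end{equation*}
and let $x_m=[a_m;a_{m+1},\dots]$ and $x_m^*=q_{m-2}/q_{m-1}=[0;a_{m-1},\dots,a_1]$. For $B\in M_2(\Z)$ with $D=|\det B|\neq0$, let
\begin{equation*}
    \Lambda_B=\{\mathbf v\in\Z^2:B\mathbf v\equiv0\pmod D\}.
\end{equation*}

\begin{lemma}\label{lem:lattice}
For every irrational $x$,
\begin{equation*}
    \frac{D}{k(Bx)}=\liminf_{\substack{(p,q)\in\Lambda_B\\ q\to\infty}}q|qx-p|.
\end{equation*}
\end{lemma}

\begin{proof}
The map $(p,q)\mapsto(\tilde p,\tilde q)=D^{-1}B(p,q)$ is a bijection from $\Lambda_B$ to $\Z^2$. If $(c,d)$ is the second row of $B$, then
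\begin{equation*}
    |\tilde q\,Bx-\tilde p|=\frac{|qx-p|}{|cx+d|},\qquad D\tilde q=q(cx+d)-c(qx-p).
\end{equation*}
Only sequences with $qx-p\to0$ matter on either side. Along them, $D|\tilde q|\,|\tilde q\,Bx-\tilde p|=|q|\,|qx-p|+o(1)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $x,y\in\Bad$ and $U\in\SL_2(\Z)$. Suppose that to each large $m$ there corresponds an index $m'$ such that $P_m(x)\equiv UP_{m'}(y)\pmod D$, and that
\begin{equation*}
    m'\to\infty,\qquad x_m-y_{m'}\to0,\qquad x_m^*-y_{m'}^*\to0
\end{equation*}
as $m\to\infty$. Then $k(Bx)\leq k(BUy)$.
\end{lemma}

\begin{proof}
Let $(p,q)\in\Lambda_B$ run through a sequence realizing the lower limit in Lemma \ref{lem:lattice}. Choose $m$ with $q_{m-1}\leq q<q_m$ and write $(p,q)=P_m(x)(r,s)$. Then $q=q_{m-1}(r+sx_m^*)$ and
\begin{equation}\label{eq:local}
    q|qx-p|=\frac{(r+sx_m^*)\,|r-sx_m|}{x_m+x_m^*}.
\end{equation}
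As $x\in\Bad$, the factor $r+sx_m^*\geq1$ is bounded. Hence $|r-sx_m|$ is bounded too, and so are $r$ and $s$. The vector $P_{m'}(y)(r,s)$ belongs to $\Lambda_{BU}$, and its second coordinate tends to infinity. The corresponding expression \eqref{eq:local} for $y$ differs from the one for $x$ by $o(1)$. Now apply Lemma \ref{lem:lattice}.
\end{proof}

Let $\Z_b=\varprojlim\Z/b^n\Z$. We shall use the strong approximation theorem \cite{Weisfeiler}: the closure in $\SL_2(\Z_b)$ of a Zariski dense subgroup of $\SL_2(\Z)$ is open.

\begin{corollary}\label{cor:open}
If a subsemigroup of $\SL_2(\Z)$ contains two hyperbolic matrices which do not commute, then its closure in $\SL_2(\Z_b)$ is an open subgroup.
\end{corollary}

\begin{proof}
A closed subsemigroup of a profinite group is a group. The fixed points of a hyperbolic element of $\SL_2(\Z)$ are Galois conjugate. So the two matrices have no common fixed point, and they generate a Zariski dense group.
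\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Write $\alpha=[a_0;a_1,\dots]$. By a diagonal argument there are even integers $m_N>N$, with $m_{N+1}-m_N>2N$, such that for each $N$ both the word $(a_{m_l-N},\dots,a_{m_l+N})$ and the residue of $P_{m_l}(\alpha)$ modulo $b^N$ are independent of $l\geq N$. Put
\begin{equation*}
    W_l=(a_{m_l},\dots,a_{m_{l+1}-1}),\qquad T=\lim_{l\to\infty}U_lP_{m_l}(\alpha)\in\SL_2(\Z_b).
\end{equation*}
Let $H_N$ be the closure in $\SL_2(\Z_b)$ of the semigroup generated by the hyperbolic matrices $M_{W_l}$, $l\geq N$. All its elements are congruent to the identity modulo $b^N$, and $H_{N+1}\subseteq H_N$.

These generators do not all commute. Otherwise they would have a common quadratic fixed point $y>1$. Its expansion would begin with $W_NW_{N+1}\dotsb W_l$ for every $l$, so $y=\alpha_{m_N}$ and $\alpha$ would be quadratic. By Corollary \ref{cor:open}, each $H_N$ is an open subgroup.

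We construct the expansion of $x$ as a concatenation $V_0V_1V_2\dotsb$. The matrices of the words $(1,b^n)$ and $(b^n,1)$ generate $\SL_2(\Z/b^n\Z)$, so there is a word $V_0$ of positive integers with $M_{V_0}\in TH_1$. Suppose that $M_{V_0\dotsb V_{N-1}}\in TH_N$. Choose $l,l'\geq N$ such that $M_{W_l}$ and $M_{W_{l'}}$ do not commute, and begin $V_N$ with either
\begin{equation*}
    W_NW_lW_{l'}\qquad\text{or}\qquad W_NW_{l'}W_l.
\end{equation*}
Since $H_{N+1}$ is open in $H_N$, we can complete $V_N$ with further blocks $W_j$, $j\geq N$, so that $M_{V_0\dotsb V_N}\in TH_{N+1}$. The two possible beginnings are different words of the same length. We therefore obtain uncountably many $x\in\Bad$.

Let $N\geq2$, let $m$ be a position of $x$ in a copy of $W_j$ inside $V_N$, and let $m'$ be the corresponding position of $\alpha$. The part of the expansion of $x$ preceding this copy has its matrix in $TH_N$, hence congruent to $U_NP_{m_j}(\alpha)$ modulo $b^N$. Consequently
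\begin{equation*}
    P_m(x)\equiv U_NP_{m'}(\alpha)\pmod{b^N}.
\end{equation*}
By the choice of the $m_l$, the two expansions agree up to distance $N-1$ on both sides of these positions. Every large position of $x$ arises in this way. So does every large position of $\alpha$, because $W_N$ occurs in $V_N$. Lemma \ref{lem:local}, applied in both directions, gives $k(Bx)=k(BU_n\alpha)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:transfer}, it is enough to find good chains of sublattices in some pair of $b$-adic directions.

\begin{proposition}\label{prop:main}
Let $b$ be as in Theorem \ref{thm:main}. There are a transcendental real number $\alpha$, a constant $C_b$ and a basis $\mathbf e_+,\mathbf e_-$ of $\Z_b^2$ such that, for both signs and all $n\geq0$,
\begin{equation}\label{eq:goal}
    \liminf_{\substack{(p,q)\in\Z^2\cap(\Z_b\mathbf e_\pm+b^n\Z_b^2)\\ q\to\infty}}q|q\alpha-p|\geq\frac{b^n}{C_b}.
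\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:main}]
The case $n=0$ shows that $\alpha\in\Bad$. Since $\gcd(\tr M,b)=1$, Hensel's lemma gives a basis $\mathbf f_+,\mathbf f_-$ of $\Z_b^2$ formed by eigenvectors of $M$, with eigenvalues in $b\Z_b^\times$ and $\Z_b^\times$ respectively. Then
\begin{equation*}
    \Lambda_{M^n}=\Z^2\cap(\Z_b\mathbf f_++b^n\Z_b^2),\qquad
    \Lambda_{(\adj M)^n}=\Z^2\cap(\Z_b\mathbf f_-+b^n\Z_b^2).
\end{equation*}
After rescaling $\mathbf f_-$, there is $U\in\SL_2(\Z_b)$ with $U\mathbf e_\pm=\mathbf f_\pm$. Choose $U_n\in\SL_2(\Z)$ congruent to $U$ modulo $b^n$. For $B=M^n$ and $B=(\adj M)^n$, the lattices $\Lambda_{BU_n}=U_n^{-1}\Lambda_B$ are those in \eqref{eq:goal}. Hence $k(BU_n\alpha)\leq C_b$ by Lemma \ref{lem:lattice}. Since $\adj M$ acts as $M^{-1}$, Theorem \ref{thm:transfer} completes the proof.
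\end{proof}

To prove Proposition \ref{prop:main} we first work with a variable $t$. Put
\begin{equation*}
    F=\Q(\sqrt2),\qquad \cO=\Z[\sqrt2,\tfrac12],\qquad \kappa=\sqrt2-1,\qquad R(t)=t^2-\sqrt2\,t+1.
\end{equation*}
From now on a prime denotes the conjugation $\sqrt2\mapsto-\sqrt2$, applied to coefficients. The roots of $R$ are $\zeta=(1+i)/\sqrt2$ and $\zeta^{-1}$. As $RR'=1+t^4$, the series \eqref{eq:h} satisfies
\begin{equation}\label{eq:functional}
    h(t)=R(t)h(t^2),\qquad h(t)h'(t)=\frac1{1-t^4}.
\end{equation}

Let $T_0$ and $T_\infty$ be the Bruhat--Tits trees over $F((t))$ and $F((1/t))$; see \cite[Chapter II]{Serre}. Their vertices are homothety classes of lattices in the plane, and their ends are lines. We identify the line through $(f,g)$ with its slope $Y=f/g$, and write matrices as linear fractional transformations of $Y$.

Let $o\in T_0$ be the class of $F[[t]]^2$. For $d\in\Z$, let $o_d\in T_\infty$ be the class of $\{(f,g):\deg f\leq d,\ \deg g\leq0\}$. The edges at $o$ are indexed by the value $r\in\PP^1(F)$ of $Y$ at $t=0$, where $Y$ is any end beyond the edge. In the same way, the edges at $o_d$ are indexed by the value $s\in\PP^1(F)$ of $Y/t^d$ at $t=\infty$.

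The group $\cG=\PGL_2(F[t,t^{-1}])$ acts on the square complex $T_0\times T_\infty$. We recall that the vertices $(o,o_d)$, $d\geq0$, lie in distinct orbits: $d$ is the splitting type of the corresponding vector bundle on $\PP^1$. The stabilizer of $(o,o_d)$ is $\PGL_2(F)$ if $d=0$, and
\begin{equation}\label{eq:stabilizer}
    \{Y\mapsto cY+f(t):c\in F^\times,\ f\in F[t],\ \deg f\leq d\}\qquad\text{if }d\geq1.
\end{equation}

A \emph{corner} is a square of $T_0\times T_\infty$ together with one of its vertices. A \emph{marking} is a map $\ell:\{\pm1,\pm i\}\to\PP^1(F(i))$ which commutes with complex conjugation. We often record it as the triple $(\ell(1),\ell(-1),\ell(i))$. The group $\cG$ acts on markings by $(g\ell)(e)=g(e)\ell(e)$. A \emph{marked corner} is a pair formed by a marking and a corner. Two marked corners are \emph{equivalent} if they lie in the same $\cG$-orbit. We write
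\begin{equation*}
    [d;\ell;r,s]
\end{equation*}
for the marked corner with marking $\ell$, vertex $(o,o_d)$, and edges $r$ in $T_0$ and $s$ in $T_\infty$. Consider the four-element sets
\begin{gather*}
    \cU=\{\pm\kappa,\pm\kappa^{-1}\},\qquad \cV=\{0,\infty,\pm\sqrt2\},\\
    \cX=\{0,\infty,\pm\kappa\},\qquad \cZ=\{0,\infty,\pm1\}.
\end{gather*}
For $I\subseteq\{1,-1\}$, let $\ell_I$ be the marking equal to $\infty$ on $I$ and to $0$ elsewhere. The following $80$ marked corners will be called \emph{models}.
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
    \text{type}&\text{marked corner}&\text{parameters}\\ \hline
    G^+&[0;(\kappa,-\kappa,i);r,s]&r\in\cX,\ s\in\cZ\\
    G^-&[0;(-\kappa,\kappa,i);r,s]&r\in\cZ,\ s\in\cX\\
    A^+&[1;e\mapsto e^2;r,s]&r\in\cU,\ s\in\cV\\
    A^-&[1;e\mapsto e^3;r,s]&r\in\cV,\ s\in\cU\\
    S_I&[2-|I|;\ell_I;r,1]&r\in\cU,\ I\subseteq\{1,-1\}
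\end{array}
\end{equation*}
A marked corner is \emph{good} if it is equivalent to a model. For instance, $[2-|I|;\ell_I;r,s]$ is good when $r/s\in\cU$, by the scaling $Y\mapsto Y/s$.

\begin{lemma}\label{lem:rigid}
If $g\in\cG$ sends the vertex and the marking of one model to those of another, then the two models have the same type. Moreover, $g=1$ for the types $G^\pm$ and $A^\pm$, and $g$ is a scaling $Y\mapsto cY$ for the types $S_I$. In particular, the models are pairwise inequivalent and have trivial stabilizers.
\end{lemma}

\begin{proof}
The two models have the same $d$. For $d=0$, the markings of $G^+$ and $G^-$ take four distinct values and have different cross ratios, while $\ell_{\{1,-1\}}$ takes only the values $0$ and $\infty$. For $d\geq1$, the maps \eqref{eq:stabilizer} preserve the set on which the marking is infinite. The claim for $A^\pm$ then follows from the linear independence of $1,e,e^2,e^3$ on $\{\pm1,\pm i\}$. For $S_I$, the polynomial $f$ has $d+2$ zeros and so vanishes.
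\end{proof}

The substitution $t\mapsto1/t$ exchanges the two trees. Followed by $Y\mapsto t^dY$, it sends $[d;\ell;r,s]$ to its \emph{mirror image} $[d;e\mapsto e^d\ell(1/e);s,r]$. This exchanges $A^+$ with $A^-$. Up to a scaling by a unit of $\cO$, it also exchanges $G^+$ with $G^-$ and preserves each type $S_I$.

The \emph{$0$-move} replaces a corner by the corner of the same square at the other end of its edge in $T_0$, and keeps the marking. The \emph{$\infty$-move} is defined in the same way with $T_\infty$. Both moves are involutions, and the mirror exchanges them.

\begin{lemma}\label{lem:moves}
Either move takes a model to the image of a model under a matrix in $\GL_2(\cO[t,t^{-1}])$. In particular, if one corner of a square is good for a given marking, then all four are.
\end{lemma}

\begin{proof}
All the transformations below are given by matrices in $\GL_2(\cO[t,t^{-1}])$. We use the identities $\kappa^{-1}-\kappa=2$ and $\kappa^{-1}+\kappa=2\sqrt2$.

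(a) \emph{The $0$-move on $A^+$.} After $Y\mapsto(Y-r)/((1+r)t)$, the new corner is
\begin{equation*}
    \Big[0;(\rho,-\rho,i);\infty,\frac{s}{1+r}\Big],\qquad \rho=\frac{1-r}{1+r}.
\end{equation*}
As $s$ runs through $\cV$, we get the following.
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
    r&\kappa&-\kappa^{-1}&\kappa^{-1}&-\kappa\\ \hline
    \rho&\kappa&-\kappa^{-1}&-\kappa&\kappa^{-1}\\
    \text{range of }s/(1+r)&\cZ&\cZ&\cX&\{0,\infty,\pm\kappa^{-1}\}
\end{array}
\end{equation*}
In the second and fourth cases apply $Y\mapsto-1/Y$ as well. We obtain exactly the $16$ models of type $G^\pm$ with $r\in\{0,\infty\}$.

(b) \emph{The $0$-move on $G^+$ with $r=\epsilon\kappa$, $\epsilon=\pm1$.} After
$Y\mapsto t(1+rY)/(Y-r)-1$, the new corner is
\begin{equation*}
    \Big[1;\ell_{\{\epsilon\}};-1,\frac{1+rs}{s-r}\Big].
\end{equation*}
The last entry runs through $\cU$ as $s$ runs through $\cZ$. After scaling, we obtain the $8$ models of types $S_{\{1\}}$ and $S_{\{-1\}}$.

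(c) \emph{The $\infty$-move on $A^+$.} If $s=\infty$, the new corner is $[2;e\mapsto e^2;r,0]$. The map $Y\mapsto t^2-Y$ takes it to $[2;\ell_\emptyset;-r,1]$.

If $s\neq\infty$, then after $Y\mapsto Y-st$ the new corner is $[0;e\mapsto e^2-se;r,\infty]$. For $s=0$, the map $Y\mapsto(Y+1)/(Y-1)$ takes it to
\begin{equation*}
    \Big[0;\ell_{\{1,-1\}};\frac{r+1}{r-1},1\Big],
\end{equation*}
and $r\mapsto(r+1)/(r-1)$ permutes $\cU$. For $s=\epsilon\sqrt2$, the map $Y\mapsto\epsilon(\kappa-Y)/(\kappa^{-1}+Y)$ takes it to
\begin{equation*}
    \Big[0;(\kappa,-\kappa,i);\epsilon\frac{\kappa-r}{\kappa^{-1}+r},-\epsilon\Big],
\end{equation*}
and this map sends $\cU$ onto $\cX$. Altogether we obtain the $8$ models of types $S_\emptyset$ and $S_{\{1,-1\}}$, and the $8$ models of type $G^+$ with $s=\pm1$.

Cases (a) and (b), together with the mirror image of (c), match all $80$ models in pairs under the $0$-move. The statement for the $\infty$-move follows by taking mirror images.
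\end{proof}

We next define a doubling operation. The substitution $t\mapsto t^2$ maps each tree into itself and doubles distances. It therefore maps a square onto a $2\times2$ block of squares, and a corner $c$ of the square to an outer corner $c^{(2)}$ of the block. If $c$ has vertex $(o,o_d)$ and edges $r,s$, then $c^{(2)}$ has vertex $(o,o_{2d})$ and edges $r,s$.

Given a marking $\ell$, choose a matrix $\phi$ over $F[t,t^{-1}]$ such that $\det\phi$ is $R$ times a unit and the kernel of $\phi(\zeta)$ has slope $\ell(i)$. These conditions say that the columns of $R\phi^{-1}$ form a basis of the module of vectors whose value at $\zeta$ lies on the line $\ell(i)$. So $\phi$ exists and is unique up to left multiplication by $\GL_2(F[t,t^{-1}])$. The \emph{double} of $(\ell,c)$ is the marked corner
\begin{equation*}
    \big(e\mapsto\phi(e)\ell(e^2),\ \phi\,c^{(2)}\big).
\end{equation*}
Its equivalence class depends only on that of $(\ell,c)$, since for $g(\ell,c)$ we may use the matrix $\phi(t)g(t^2)^{-1}$. As $R(1/t)=t^{-2}R(t)$, doubling commutes with the mirror.

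\begin{lemma}\label{lem:double}
The double of a good marked corner is good.
\end{lemma}

\begin{proof}
It suffices to treat the types $S_I$, $A^+$ and $G^+$.

For $S_I$ take $\phi Y=Y/R$. The double is $[2-2|I|;e\mapsto\ell_I(e^2);r,1]$. For $I=\emptyset$ and $I=\{1\}$ it has type $S_\emptyset$ and $S_{\{1,-1\}}$ respectively. For $I=\{-1\}$ and $I=\{1,-1\}$, the map $Y\mapsto1/Y$ takes it to a model of type $S_{\{1,-1\}}$ and $S_\emptyset$ respectively.

For $A^+$ we have $\ell(i)=-1$, and we take $\phi Y=(Y+1)/(\sqrt2R)$. The double is
\begin{equation*}
    \Big[0;(\kappa^{-1},\kappa,i);\frac{r+1}{\sqrt2},\frac s{\sqrt2}\Big],
\end{equation*}
with $(r+1)/\sqrt2\in\{1,-1,\kappa^{-1},\kappa\}$ and $s/\sqrt2\in\cZ$. The map $Y\mapsto(Y-1)/(Y+1)$ sends $1,-1,\kappa^{-1},\kappa$ to $0,\infty,\kappa,-\kappa$, fixes $i$ and preserves $\cZ$. It takes the double to a model of type $G^+$.

For $G^+$ put $\theta=\sqrt2\,t-1$ and $\phi Y=(\theta Y+1)/(\theta-Y)$. The determinant is $\theta^2+1=2R$. Since $\theta(\zeta)=i$, the kernel at $\zeta$ has slope $i$. The double is
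\begin{equation*}
    \Big[0;\Big(\infty,0,\frac{1-\kappa i}{i-\kappa}\Big);\frac{r-1}{r+1},s\Big].
\end{equation*}
The map $Y\mapsto\kappa(1-Y)/(1+Y)$ takes it to
\begin{equation*}
    \Big[0;(-\kappa,\kappa,i);\frac\kappa r,\kappa\frac{1-s}{1+s}\Big],
\end{equation*}
which is a model of type $G^-$.
\end{proof}

Fix a sign and consider the ends
\begin{equation*}
    \xi=\pm\frac{\kappa}{h(t)}\in\Z[\sqrt2][[t]],\qquad \eta=\frac{t^2}{h(1/t)}\in F((1/t))
\end{equation*}
of $T_0$ and $T_\infty$. The product of the rays $[o,\xi)$ and $[o_2,\eta)$ is a quadrant in $T_0\times T_\infty$. Label its vertices by pairs $(j,m)$, where $j$ is the distance from $o$ and $m$ is the distance from $o_2$. Let $c_{j,m}$ be the corner at $(j,m)$ of the square $[j,j+1]\times[m,m+1]$. Put
\begin{equation*}
    J=\begin{pmatrix}0&t^4-1\\1&0\end{pmatrix}.
\end{equation*}

\begin{lemma}\label{lem:quadrant}
For all $j,m\geq0$, there is a unique $g_{j,m}\in\cG$ taking a model to $(\ell_\emptyset,c_{j,m})$. These elements have the following properties.
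\begin{enumerate}
    \item[(i)] Each $g_{j,m}$ is represented by a matrix in $\GL_2(\cO[t,t^{-1}])$. The increments $g_{j,m}^{-1}g_{j+1,m}$ and $g_{j,m}^{-1}g_{j,m+1}$ lie in a finite set.
    \item[(ii)] We can write $g_{j,m}=\gamma_{j,m}\sigma_{j,m}$, where the $\sigma_{j,m}$ lie in a finite subset of $\{g_{j,m}:j,m\geq0\}$, the $\gamma_{j,m}$ fix $\ell_\emptyset$, $\gamma_{0,0}=1$, and
    \begin{equation}\label{eq:galois}
        J\gamma_{j,m}'J^{-1}=\gamma_{j,m}\qquad\text{in }\cG.
    \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For the marking $\ell_\emptyset$ we double with $\phi Y=Y/R$. This preserves $\ell_\emptyset$ and the vertex $(o,o_2)$. It acts on ends by $Y(t)\mapsto Y(t^2)/R(t)$, which fixes $\xi$ and $\eta$ by \eqref{eq:functional}. Hence it acts on the quadrant as the dilation by $2$. The first corner is the model $[2;\ell_\emptyset;\pm\kappa,1]$. If a square of the quadrant has good corners, then by Lemmas \ref{lem:double} and \ref{lem:moves} so do the four squares of its dilate. By induction, every corner in the quadrant is good. Lemma \ref{lem:rigid} gives the uniqueness of $g_{j,m}$, and $g_{0,0}=1$.

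To go from $c_{j,m}$ to $c_{j+1,m}$ or $c_{j,m+1}$, we make one move and then pass to another corner which has the same vertex and shares one edge. The first step is described by Lemma \ref{lem:moves}. By Lemma \ref{lem:rigid}, the second step changes the element of $\cG$ by the identity or by a scaling. Because of the shared edge, the scaling factor is a quotient of two elements of $\cU$. This proves (i).

For each model which occurs, fix one occurrence, using $(0,0)$ for the model found there. Let $\sigma_{j,m}$ be the element $g$ attached to the fixed occurrence of the model of $c_{j,m}$. Then $\gamma=g_{j,m}\sigma_{j,m}^{-1}$ fixes $\ell_\emptyset$ and takes a corner of the quadrant to $c_{j,m}$. Fixing $\ell_\emptyset$ means that $t^4-1$ divides the upper right entry, and
\begin{equation}\label{eq:entries}
    \gamma=\begin{pmatrix}f_1&(t^4-1)f_2\\f_3&f_4\end{pmatrix}
    \quad\Longrightarrow\quad
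    J\gamma'J^{-1}=\begin{pmatrix}f_4'&(t^4-1)f_3'\\f_2'&f_1'\end{pmatrix}.
\end{equation}
So $J\gamma'J^{-1}$ also belongs to $\cG$ and fixes $\ell_\emptyset$.

The semilinear map $\mathbf v\mapsto J\mathbf v'$ acts on both trees and fixes $o$ and $o_2$. On ends it is $Y\mapsto(t^4-1)/Y'$. Since $\kappa\kappa'=-1$, \eqref{eq:functional} gives
\begin{equation}\label{eq:ends}
    \xi\xi'=\eta\eta'=t^4-1.
\end{equation}
Thus this map fixes the quadrant pointwise. It follows that $J\gamma'J^{-1}$ and $\gamma$ take the same good marked corner to $(\ell_\emptyset,c_{j,m})$. They are equal by Lemma \ref{lem:rigid}.
\end{proof}

The last ingredient is a theorem of Mahler \cite{Mahler}, \cite[Theorem 1.2]{Nishioka}, in the following special case. Let $f$ be a power series over a number field which converges in the unit disc and is not an algebraic function. Suppose that $f(t)=P(t)f(t^2)$ for a polynomial $P$ without zeros in the open unit disc. Then $f(w)$ is transcendental for every algebraic $w$ with $0<|w|<1$.

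\begin{lemma}\label{lem:transcendental}
For every integer $\tau\geq2$, the number $h(1/\tau)$ is transcendental.
\end{lemma}

\begin{proof}
If $h$ were algebraic, we would have $h(w)\sim c(1-w)^\nu$ as $w\to1^-$, with $c\neq0$ and $\nu\in\Q$. Then \eqref{eq:functional} would give $2^{-\nu}=R(1)=\sqrt2\,\kappa$. This is impossible, because no positive power of $\kappa$ is a rational power of $2$. So Mahler's theorem applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We substitute for $t$ the integer $\tau=b^{2^N}$. As $N\to\infty$, it tends to infinity in $\R$ and to $1$ in $\Z_2$. We fix $N$ large enough for Steps 2 and 3 below, for both signs in $\xi$. Implied constants may depend on $\tau$, but not on $j$ or $m$.

\smallskip
\emph{Step 1: rational coordinates.} With $u,v$ as in \eqref{eq:norm}, put
\begin{equation*}
    \lambda=(u+v\sqrt2)\prod_{l=0}^{N-1}R(b^{2^l}),\qquad
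    \Omega=\begin{pmatrix}\lambda&-\lambda\sqrt2\\1&\sqrt2\end{pmatrix}.
\end{equation*}
Then $\lambda\lambda'=\tau^4-1$, so $J(\tau)\Omega'=\lambda'\Omega$, and $\det\Omega=2\sqrt2\,\lambda$ is prime to $b$. By \eqref{eq:galois}, the element
\begin{equation*}
    \delta_{j,m}=\Omega^{-1}\gamma_{j,m}(\tau)\,\Omega\in\PGL_2(F)
\end{equation*}
is fixed by conjugation, hence belongs to $\PGL_2(\Q)$. Define
\begin{equation*}
    \alpha=\Omega^{-1}\Big(\frac{\tau^2}{h(1/\tau)}\Big),
\end{equation*}
where $\Omega^{-1}$ acts as a linear fractional transformation. This real number does not depend on the sign in $\xi$, and it is transcendental by Lemma \ref{lem:transcendental}.

Identify $(p,q)\in\Z_b^2$ with $z=p+q\sqrt2\in\Z_b\otimes\Z[\sqrt2]$, so that $\Omega(p,q)=(\lambda z',z)$. The series $\xi(\tau)$ converges in this ring, and it has norm $\lambda\lambda'$ by \eqref{eq:ends}. Hence $z\mapsto\lambda z'/\xi(\tau)$ is a $\Z_b$-linear involution, and changing the sign in $\xi$ negates it. Since $b$ is odd, its two eigenspaces are complementary. Multiplication by $\sqrt2$ exchanges them, so each is free of rank one. Let $\mathbf e_\pm$ generate the fixed space for the sign $\pm$. Then $\mathbf e_+,\mathbf e_-$ is a basis, and
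\begin{equation}\label{eq:Gamma}
    \Gamma_j:=\Z^2\cap(\Z_b\mathbf e_\pm+\tau^j\Z_b^2)=\{(p,q)\in\Z^2:\lambda z'\equiv\xi(\tau)z\pmod{\tau^j}\}
\end{equation}
has index $\tau^j$ in $\Z^2$. It is enough to show that
\begin{equation}\label{eq:goal2}
    \liminf_{\substack{(p,q)\in\Gamma_j\\ q\to\infty}}q|q\alpha-p|\gg\tau^j.
\end{equation}
Indeed, if $\tau^j\leq b^n<\tau^{j+1}$, then the lattice in \eqref{eq:goal} is contained in $\Gamma_j$.

\smallskip
\emph{Step 2: the finite places.} We claim that the lattices $\delta_{j,m}^{-1}\Gamma_j\subset\Q^2$ lie in finitely many homothety classes. For a prime ideal $\fp$ of $\Z[\sqrt2]$, let $O_\fp$ be the completion. It suffices to show that the class of $\delta_{j,m}^{-1}\Gamma_j\otimes O_\fp$ stays at a bounded distance from that of $O_\fp^2$, with bound zero for all but finitely many $\fp$.

Suppose that $\fp\nmid2b$. Then $\Gamma_j\otimes O_\fp=O_\fp^2$, and $\gamma_{j,m}(\tau)\in\PGL_2(O_\fp)$ by Lemma \ref{lem:quadrant}. So the distance is at most twice the valuation of $\det\Omega$.

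Suppose that $\fp\mid b$. The element $g_{j,m}$ takes $o$ to the $j$-th vertex of $[o,\xi)$. By Lemma \ref{lem:quadrant}(i), it is represented by a matrix over $\cO[t]$ with determinant in $t^j\cO^\times$, whose columns $(f,g)$ satisfy $f-\xi g\in t^j\cO[[t]]$. Putting $t=\tau$ and comparing indices, we get
\begin{equation*}
    g_{j,m}(\tau)O_\fp^2=\{(f,g)\in O_\fp^2:f\equiv\xi(\tau)g\pmod{\tau^j}\}=\Omega(\Gamma_j\otimes O_\fp).
\end{equation*}
The second equality follows from \eqref{eq:Gamma}, again by comparing indices. Hence $\delta_{j,m}^{-1}\Gamma_j\otimes O_\fp$ is homothetic to $\Omega^{-1}\sigma_{j,m}(\tau)O_\fp^2$, which takes finitely many values.

Suppose finally that $\fp=(\sqrt2)$. The increments $\gamma_{j,m}^{-1}\gamma_{j+1,m}$ and $\gamma_{j,m}^{-1}\gamma_{j,m+1}$ form a finite set. They fix $\ell_\emptyset$ and satisfy \eqref{eq:galois}. By \eqref{eq:entries}, their values at $t=1$ are lower triangular, and the ratio of the diagonal entries has norm $1$. This ratio is a unit of $O_\fp$, because $\fp=\fp'$. So these values lie in one conjugate of $\PGL_2(O_\fp)$ by a diagonal matrix. That group is open, so it also contains the values of the increments at $t=\tau$ when $N$ is large. It then contains every $\gamma_{j,m}(\tau)$. As it is compact and $\Gamma_j\otimes O_\fp=O_\fp^2$, the claim follows.

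By the claim, $\delta_{j,m}$ is represented by an integer matrix $\Delta_{j,m}$ such that
\begin{equation}\label{eq:Delta}
    \Delta_{j,m}\Z^2\subseteq\Gamma_j,\qquad \tau^j\leq|\det\Delta_{j,m}|\ll\tau^j.
\end{equation}

\smallskip
\emph{Step 3: the real place.} We claim that, for each $j$, the elements $\delta_{j,m}$ leave every compact subset of $\PGL_2(\R)$ as $m\to\infty$, and that
\begin{equation}\label{eq:separated}
    \operatorname{dist}\big(\delta_{j,m}^{-1}\alpha,\ \delta_{j,m}^{-1}\infty\big)\gg1\qquad\text{for all }m\geq m_0(j).
\end{equation}
Here the distance is the chordal one.

Put $w=1/t$ and $\hat g_m=g_{j,m}\diag(t^d,1)$, where $(o,o_d)$ is the vertex of the model of $c_{j,m}$. Thus $\hat g_m$ takes $o_0$ to the $m$-th vertex of $[o_2,\eta)$. The element $\hat g_m^{-1}\hat g_{m+1}$ takes $o_0$ to a neighbour. It is therefore represented by a matrix $L_m(w)$ over $F[w]$ with determinant in $wF^\times$, and $L_m(0)$ has rank one. By Lemma \ref{lem:quadrant}(i), these matrices can be taken from a finite set independent of $j$. Let $y_m$ be the image of $L_m(0)$, and let $z_{m+1}$ be its kernel. Then $y_m$ and $z_m$ index the forward and the backward edge of the ray at its $m$-th vertex, so $y_m\neq z_m$.

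Choose a small $\varepsilon>0$, independent of $j$ and $m$, with $\operatorname{dist}(y_m,z_m)>3\varepsilon$. Let $D(y)\subset\PP^1(\C)$ be the closed disc of centre $y$ and radius $\varepsilon$. By finiteness there is $0<w_0<1$ with the following property: for complex $w$ with $|w|\leq w_0$, the matrix $L_m(w)$ maps the complement of $D(z_{m+1})$ into $D(y_m)$, and at least halves distances on that complement. Consequently the holomorphic maps
\begin{equation*}
    w\mapsto L_0(w)\dotsb L_{m-1}(w)\,y_m\in D(y_0)
\end{equation*}
converge uniformly for $|w|\leq w_0$. As ends of $T_\infty$, that is, as formal series, they converge to $\hat g_0^{-1}\eta$. So $\hat g_0^{-1}\eta$ is the Taylor series of their limit.

Take $N$ so large that $1/\tau<w_0$, and evaluate at $t=\tau$. We have shown that the nested discs $\hat g_mD(y_m)$ shrink to the point $\eta(\tau)=\Omega\alpha$. In particular $\hat g_m$ leaves every compact set, and $\hat g_m^{-1}\Omega\alpha\in D(y_m)$ for all $m$. The point $\Omega\infty$ differs from $\Omega\alpha$, so it lies outside $\hat g_{m-1}D(y_{m-1})$ for large $m$. This forces $\hat g_m^{-1}\Omega\infty\in D(z_m)$. The two points $\hat g_m^{-1}\Omega\alpha$ and $\hat g_m^{-1}\Omega\infty$ are then at distance at least $\varepsilon$. Finally,
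\begin{equation*}
    \delta_{j,m}^{-1}=\big(\Omega^{-1}\sigma_{j,m}(\tau)\diag(\tau^d,1)\big)\,\hat g_m^{-1}\Omega,
\end{equation*}
and the first factor lies in a finite set. This proves the claim.

\smallskip
\emph{Step 4: conclusion.} Fix $j$ and let $m\geq m_0(j)$. Write $(\tilde p_1,\tilde q_1)$ and $(\tilde p_2,\tilde q_2)$ for the columns of $\Delta_{j,m}$, and put
\begin{equation*}
    Q_m=\max_{l=1,2}|\tilde q_l|\geq1,\qquad E_m=\max_{l=1,2}|\tilde q_l\alpha-\tilde p_l|.
\end{equation*}
The row vectors $(\tilde q_1,\tilde q_2)$ and $(\tilde q_1\alpha-\tilde p_1,\tilde q_2\alpha-\tilde p_2)$ annihilate the lines $\delta_{j,m}^{-1}\infty$ and $\delta_{j,m}^{-1}\alpha$. Their determinant is $\pm\det\Delta_{j,m}$. So \eqref{eq:Delta} and \eqref{eq:separated} give
\begin{equation}\label{eq:QE}
    Q_mE_m\leq C\tau^j,
\end{equation}
with $C$ independent of $j$ and $m$. The increments $\delta_{j,m}^{-1}\delta_{j,m+1}$ lie in a finite set, so \eqref{eq:Delta} also gives $Q_{m+1}\ll Q_m$. Moreover $Q_m\to\infty$. Otherwise \eqref{eq:QE} would bound the matrices $\Delta_{j,m}$ along a subsequence, contrary to Step 3.

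Now let $(p,q)\in\Gamma_j$ with $q$ large. Take the least $m\geq m_0(j)$ such that $Q_m\geq2Cq$. Then $m>m_0(j)$, and so $Q_m\ll q$. One of the columns of $\Delta_{j,m}$ is independent of $(p,q)$, and both vectors lie in a lattice of index $\tau^j$. Therefore
\begin{equation*}
    \tau^j\leq|p\tilde q_l-q\tilde p_l|\leq qE_m+Q_m|q\alpha-p|\leq\frac{\tau^j}2+Q_m|q\alpha-p|.
\end{equation*}
It follows that $q|q\alpha-p|\geq q\tau^j/(2Q_m)\gg\tau^j$, which is \eqref{eq:goal2}.
\end{proof}

We close by locating the restriction on the base. Lemmas \ref{lem:rigid}--\ref{lem:quadrant} do not involve $b$. Relation \eqref{eq:galois} says that the elements $\gamma_{j,m}$ come from the quaternion algebra $(2,t^4-1)$ over $\Q(t)$. Condition \eqref{eq:norm} serves only to split this algebra at $t=\tau$. It fails for the smallest primes, where a different set of models would be needed.

\end{document}
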